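# Exponential consensus for non-symmetric time-dependent kernels: a necessary and sufficient condition and the sharp worst-case rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudin, Salvarani and Trélat proved exponential consensus in $L^2$ for a continuum of agents with a fixed, strongly connected, non-symmetric kernel. We treat bounded kernels with arbitrary measurable time dependence, assuming no symmetry, balance or dwell time. Uniform exponential consensus holds if and only if a two-set Cheeger constant of the time-averaged kernels is bounded below, and the optimal exponent is the same in every $L^p$. If this constant is at least $h$ on windows of length $T$, the worst possible rate is $\exp(-\Theta(T/h+h^{-1/2}\log(1/h)))$. For fixed kernels we also find the leading constant: the worst rate is $h^{(1+o(1))/\sqrt h}$.

## 1. Introduction

Let $(\Omega,\mu)$ be a probability space that is not a single atom. We study

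$$\partial_tu(t,x)=(A_tu)(t,x):=\int_\Omega\sigma_t(x,y)\big(u(t,y)-u(t,x)\big)\,d\mu(y),\tag{1}$$

where $\sigma:[0,\infty)\times\Omega^2\to[0,1]$ is measurable. Any bounded nonnegative kernel reduces to this case by rescaling time. A finite $\Omega$ gives the $N$-agent system. We say that $x$ *listens to* $y$ when $\sigma_t(x,y)>0$.

### Known results

**Fixed kernels.** Boudin, Salvarani and Trélat [1] assume that $\sigma$ is time-independent and strongly connected, with $\operatorname{ess\,inf}_x\int\sigma(x,y)\,d\mu(y)>0$. They construct a positive weight $v\in\ker A^*$ and prove exponential $L^2$ convergence to the $v$-weighted mean. The exponent is $|\mathrm s(A_2)|$, where $\mathrm s(A_2)$ is the spectral bound of $A_2=A|_{\operatorname{im}A}$. They give no lower bound for it, and they leave time-dependent and state-dependent kernels open.

**Time-dependent kernels on a continuum.** The strongest results I know are due to Bonnet, Pouradier Duteil and Sigalotti [2]. They prove exponential consensus for:

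- persistently scrambling kernels;
- symmetric or balanced kernels with persistent algebraic connectivity;
- strongly connected kernels, under additional switching assumptions that allow the different weighted energies to be compared.

They also show that $L^2$ and $L^\infty$ consensus are equivalent when the degrees are persistent.

**Finitely many agents.** Moreau [4] proved exponential consensus when the time-averaged graphs are uniformly rooted. His argument adds one agent at a time, so its bounds degenerate as $N\to\infty$. Weaker persistence conditions are studied in [5, 6]. Bonnet-Weill and Sigalotti [3] use compactness to treat kernels whose time averages are scrambling, and balanced kernels whose averages are connected. They suggest the continuum as a next step.

**Markov chains.** Chung's directed Cheeger inequality [7] measures cuts with the invariant weight $v$, which is not known in advance. Quantitative results for time-inhomogeneous chains, such as [8, 9], assume stability or monotonicity of the associated measures.

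### New results

For a kernel $W:\Omega^2\to[0,1]$ write $W(x,F)=\int_FW(x,y)\,d\mu(y)$ and $W(E,F)=\int_EW(x,F)\,d\mu(x)$. Put

$$\phi_W(E)=\frac{W(E,E^c)}{\mu(E)},\qquad \mathfrak h(W)=\inf\big\{\phi_W(E)+\phi_W(F):\ E\cap F=\emptyset,\ \mu(E)\mu(F)>0\big\}.$$

This is a quantitative form of the two-set description of rooted graphs used by Moreau. It involves no invariant measure. Since $\phi_W(E)\le\mu(E^c)$, we have $\mathfrak h\le1$.

For $h\in(0,1]$ and $T>0$ consider the condition

$$\mathfrak h\Big(\frac1T\int_t^{t+T}\sigma_r\,dr\Big)\ge h\quad\text{for all }t\ge0.\tag{$C_{h,T}$}$$

Let $(C_{h,0})$ mean that $\mathfrak h(\sigma_t)\ge h$ for a.e. $t$. Because $\phi_W$ is linear in $W$, the condition $(C_{h,T})$ implies $(C_{h,nT})$ for integers $n\ge1$, and $(C_{h,0})$ implies every $(C_{h,T})$.

Let $|f|_p=\inf_{c\in\mathbb R}\|f-c\|_p$, so that $\operatorname{osc}f:=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f=2|f|_\infty$. Let $\rho_p(\sigma)$ be the supremum of those $\gamma\in\mathbb R$ for which there is a $C$ such that

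$$|u(t)|_p\le Ce^{-\gamma(t-s)}|u(s)|_p\tag{2}$$

for all $t\ge s\ge0$ and all data $u(s)\in L^p$. Write $\rho=\rho_\infty$.

**Theorem 1.**

**(a)** *If $(C_{h,T})$ holds with $T\ge0$, then every bounded solution satisfies*

$$\operatorname{osc}u(t)\le2e^{-\gamma(t-s)}\operatorname{osc}u(s),\qquad\gamma=\exp\Big(-75\Big(\frac Th+\frac{\log(4/h)}{\sqrt h}\Big)\Big).$$

**(b)** *Conversely, if $\rho(\sigma)>0$, then $(C_{h,T})$ holds for some $h,T>0$.*

**(c)** *Let $\Omega$ be finite or atomless. Then $\rho_p=\rho$ for all $p\in[1,\infty]$. If $\rho>0$, there is a unique family of probability densities $(v_t)$ such that $\bar u=\int v_tu(t)\,d\mu$ is constant along every bounded solution. The $v_t$ are uniformly bounded. For all $p$ and $0<\gamma<\rho$, every $L^p$ solution satisfies*

$$\|u(t)-\bar u\|_p\le C_{\sigma,p,\gamma}\,e^{-\gamma(t-s)}|u(s)|_p.$$

The form of the rate in (a) cannot be improved. Let $\rho_*(h,T)$ be the infimum of $\rho(\sigma)$ over all kernels on $\Omega=(0,1)$ that satisfy $(C_{h,T})$.

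**Theorem 2.**

**(a)** *As $h\to0$,*

$$\rho_*(h,0)=h^{(1+o(1))/\sqrt h}.$$

*The lower bound holds uniformly over all probability spaces. The upper bound is attained by time-independent, irreducible, $\{0,1\}$-valued kernels.*

**(b)** *There are absolute constants $c,C,h_0>0$ such that for all $h\le h_0$ and $T\ge0$,*

$$c\Big(\frac Th+\frac{\log(1/h)}{\sqrt h}\Big)\le\log\frac1{\rho_*(h,T)}\le C\Big(\frac Th+\frac{\log(1/h)}{\sqrt h}\Big).$$

In the setting of [1], $\rho_2=|\mathrm s(A_2)|$. So even for fixed kernels we obtain a new and asymptotically sharp Cheeger inequality:

$$|\mathrm s(A_2)|\ge h^{(1+o(1))/\sqrt h},\qquad h=\mathfrak h(\sigma).$$

Section 7 compares our hypothesis with the earlier ones, finds the exact exponent for state-dependent kernels, and relaxes boundedness. In the scrambling and balanced classes, the rates of [2] are better than the general rate above, but Theorem 2 shows that no polynomial rate holds in general. We do not determine the optimal constant in front of $T/h$.

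## 2. Preliminaries

Solutions are jointly measurable, locally bounded in $L^1$, and absolutely continuous in $t$ for a.e. $x$. Inequalities and inclusions are understood up to null sets.

Let $K_t$ be the integral operator with kernel $\sigma_t$, so that $\|K_t\|_{L^1\to L^\infty}\le1$. Let $D(t,s)$ be multiplication by $\exp(-\int_s^t\sigma_r(x,\Omega)\,dr)$. The propagator of (1) is the convergent series of positive operators

$$\Phi(t,s)=D(t,s)+\sum_{n\ge1}\int_{s<r_1<\dots<r_n<t}D(t,r_n)K_{r_n}D(r_n,r_{n-1})\cdots K_{r_1}D(r_1,s)\,dr,$$

with time integrals taken pointwise in $x$. Hence

$$\Phi(t,s)=D(t,s)+\int_s^tD(t,r)K_r\Phi(r,s)\,dr,\tag{3}$$

$$\Phi(t,s)=D(t,s)+\int_s^t\Phi(t,r)K_rD(r,s)\,dr.\tag{4}$$

If $\partial_tw\ge A_tw$ and $w(s)\ge0$, the negative part of $w$ satisfies $\partial_tw_-\le\int w_-\,d\mu$. So $w\ge0$ by Gronwall's lemma. This comparison principle gives uniqueness. It also shows that $\operatorname{ess\,inf}u(t)$ is nondecreasing and $\operatorname{ess\,sup}u(t)$ is nonincreasing. By (4), $\|\Phi(t,s)\|_{L^p\to L^p}\le1+t-s$, so $\rho_p\ge0$.

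**Lemma 3.** *Let $0\le W\le1$.*

*(i) If $\mu(E)<1$, then $W(x,E^c)\ge\mathfrak h(W)-\mu(E)$ for a.e. $x\in E$.*

*(ii) If $E_2\subset E_1\subset E_0$, then*

$$W(E_1,E_1^c)\le\tfrac14\mu(E_0\setminus E_2)^2+W(E_1,E_0^c)+W(E_2,E_1^c).$$

*Proof.* (i) Suppose the inequality fails on a set $F\subset E$ of positive measure. Then

$$\phi_W(F)<\mathfrak h(W)-\mu(E)+\mu(E\setminus F)=\mathfrak h(W)-\mu(F).$$

Also $\phi_W(F^c)\le\mu(F)$. This contradicts the definition of $\mathfrak h$.

(ii) The pairs of $E_1\times E_1^c$ not counted by the last two terms lie in $(E_1\setminus E_2)\times(E_0\setminus E_1)$. Now use $ab\le(a+b)^2/4$. ∎

The next lemma says that a lower bound valid outside a set $E$ deteriorates only at rate $\mu(E)$.

**Lemma 4.** *Let $u\ge0$ solve (1), with $u(s)\ge b>0$ outside a set $E$ of measure $m$. Let $W=\frac1T\int_s^{s+T}\sigma_r\,dr$. Then*

$$u(s+T,x)\ge\begin{cases}be^{-mT},&x\notin E,\\ be^{-mT}\big(1-e^{-TW(x,E^c)}\big),&x\in E.\end{cases}$$

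*In particular, if $\mathfrak h(W)\ge h$ and $m\le h/2$, then*

$$u(s+T)\ge be^{-hT/2}(1-e^{-hT/2})\quad\text{on }\Omega.\tag{5}$$

*Proof.* Put $w(t)=be^{-m(t-s)}$. Since $\sigma_t(x,E)\le m$, the function $w(t)1_{E^c}$ is a subsolution. This gives the first case.

For $x\in E$ put $q(t)=\sigma_t(x,E^c)$. Then $\partial_tu\ge q(w-u)-mu$, that is, $\partial_t(u/w)\ge q\,(1-u/w)$. Integrating gives the second case. Finally, (5) follows from Lemma 3(i). ∎

## 3. Proof of Theorem 1(a)

Assume first that $T\ge h$, and set

$$\Lambda=\frac{\log(4/h)}{\sqrt h},\qquad N=\Big\lceil\frac{54}h\log\frac4h\Big\rceil,\qquad\eta=1-e^{-hT/9}.$$

Let $0\le u(s)\le1$. Write $u_k=u(s+kT)$, and let $W_k$ be the average of $\sigma$ over $[s+kT,s+(k+1)T]$. We show that $\operatorname{osc}u_{N+1}$ is smaller than $1$ by an explicit amount.

**Step 1: choosing a side and a starting time.** Call $k$ *good* if $\phi_{W_k}(E)\ge h/2$ for every $E\subset\{u_k<1/2\}$ of positive measure. The sets $\{u_k<1/2\}$ and $\{u_k>1/2\}$ are disjoint, so each $k$ is good for $u$ or for $1-u$. Replacing $u$ by $1-u$ if necessary, we may assume that at least half of $0,\dots,N-1$ are good.

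We use the standard rising-sun (Pliss) argument. Let $k_0\in\{0,\dots,N\}$ minimize

$$k\mapsto\#\{\text{good }j<k\}-k/3.$$

This function equals $0$ at $k=0$ and is at least $N/6$ at $k=N$. So the number $\ell_k$ of good indices in $[k_0,k)$ satisfies

$$\ell_k\ge\frac{k-k_0}3\quad(k_0\le k\le N),\qquad\ell_N\ge\frac N6.\tag{6}$$

**Step 2: a path through times and levels.** To a pair $(k,b)$ associate

$$E_i=\{u_k<\eta^ib\},\quad m_i=\mu(E_i)\quad(i=0,1,2),\qquad P=m_1+m_2.$$

Start from $(k_0,1/2)$ and repeatedly apply the first rule that fits.

1. If $m_0\le h/2$, stop.
2. If $m_0-m_2\ge\frac13\sqrt{hm_0}$, make a *level move* to $(k,\eta^2b)$.
3. Otherwise make a *time move* to $(k+1,be^{-m_0T})$.

Primes denote values after a move. Every move satisfies $E_i'\subset E_i$. This is clear for level moves, and for time moves it is the first case of Lemma 4. Thus $m_0$ and $P$ never increase.

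A level move lowers $\sqrt{m_0}$ by

$$\sqrt{m_0}-\sqrt{m_2}\ge\frac{m_0-m_2}{2\sqrt{m_0}}\ge\frac{\sqrt h}6.$$

So there are at most $6/\sqrt h$ level moves.

**Step 3: time moves.** At a time move, $h<2m_0$, and so $m_0-m_2<\frac{\sqrt2}3m_0<m_0/2$. Hence

$$m_0\le P\le2m_1.\tag{7}$$

Let $i\in\{1,2\}$. By Lemma 4 applied to $E_{i-1}$, a point $x\in E_i$ with $W_k(x,E_{i-1}^c)\ge h/9$ does not belong to $E_i'$. Therefore

$$W_k(E_i,E_{i-1}^c)\le\tfrac h9m_i+(m_i-m_i').$$

If $k$ is good, Lemma 3(ii) and (7) give

$$\frac h4P\le\frac h2m_1\le W_k(E_1,E_1^c)\le\frac h{36}P+\frac h9P+P-P'.$$

Thus $P'\le(1-h/9)P$ at each time move from a good index.

Initially $P\le2$. So whenever the rules call for a time move from index $k$,

$$h/2<m_0\le2e^{-h\ell_k/9}.$$

By (6) and the choice of $N$, this is impossible for $k=N$. Hence the procedure stops at some $k\le N$. By (6) again,

$$\sum_{\text{time moves}}m_0\le\frac2{1-e^{-h/27}}\le\frac{56}h,$$

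where we used $(1-e^{-x})^{-1}\le1+1/x$.

**Step 4: contraction.** The final pair $(k,b)$ satisfies

$$\mu(u_k<b)\le h/2,\qquad b\ge\tfrac12\eta^{12/\sqrt h}e^{-56T/h}.$$

Since $T\ge h$, we have $1/\eta\le1+9/h^2\le(4/h)^2$. By (5),

$$u_{k+1}\ge\tfrac12\eta^{13/\sqrt h}e^{-57T/h}\ge\kappa:=\tfrac12e^{-26\Lambda-57T/h}.$$

So the oscillation contracts by a factor $1-\kappa$ on every interval of length $L=(N+1)T$. Iterating,

$$\operatorname{osc}u(t)\le2e^{-\kappa(t-s)/L}\operatorname{osc}u(s).$$

Since $L\le56\log(4/h)\,T/h\le56e^{\Lambda+T/h}$, we get

$$\kappa/L\ge\tfrac1{112}e^{-27\Lambda-58T/h}.$$

If $T<h$, apply this with the least multiple of $T$ that is at least $h$, or with $h$ itself when $T=0$. This increases $T/h$ by at most $1$. Finally, $58+\log112\le46\log4\le46\Lambda$, which gives the stated $\gamma$ in all cases. ∎

## 4. Proof of Theorem 1(b) and (c)

**Proof of (b).** Choose $T$ such that the oscillation is at least halved on every interval $[s,s+T]$. Let $W$ be the average of $\sigma$ over such an interval. Let $E,F$ be disjoint sets of positive measure, and take $u(s)=1_F$.

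The function $z(t)=\int_Eu(t)\,d\mu$ satisfies $z(s)=0$ and $z'\le z+\sigma_t(E,E^c)$. Hence

$$\operatorname{ess\,inf}u(s+T)\le\frac{z(s+T)}{\mu(E)}\le Te^T\phi_W(E).$$

The same argument for $1-u$ and $F$ gives $\operatorname{ess\,sup}u(s+T)\ge1-Te^T\phi_W(F)$. As $\operatorname{osc}u(s+T)\le1/2$, it follows that

$$\phi_W(E)+\phi_W(F)\ge\frac{e^{-T}}{2T}.\qquad∎$$

**Proof of (c).** Suppose (2) holds for some exponent $q\in[1,\infty]$ and some $\gamma>0$. The operator $A_t$ annihilates constants and has norm at most $2$ on $L^q$. So $\|\partial_tu\|_q\le2|u|_q$. Consequently $u(t)$ converges in $L^q$ to a constant $\bar u$, and

$$\|u(t)-\bar u\|_q\le\frac{2C}\gamma e^{-\gamma(t-s)}|u(s)|_q.\tag{8}$$

*Independence of $p$.* It suffices to deduce that $\rho_p\ge\gamma$ for every $p$. If $\Omega$ is finite, all norms are equivalent. So let $\mu$ be atomless. We claim that

$$\|D(t,s)\|_\infty\le Ce^{-\gamma(t-s)}.\tag{9}$$

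Take $0<d<\|D(t,s)\|_\infty$, and a set $E$ of small positive measure on which the multiplier $D(t,s)$ is at least $d$. Put $\delta=(t-s)\mu(E)<d$. By (4), the function $g=\Phi(t,s)1_E$ is at least $d$ on $E$ and at most $\delta$ outside $E$.

Truncating $g$ to the interval $[\delta,d]$ gives $\delta+(d-\delta)1_E$. Truncation is $1$-Lipschitz, so it does not increase $|\cdot|_q$. Hence $d-\delta\le Ce^{-\gamma(t-s)}$. Letting $\mu(E)\to0$ and then $d\to\|D(t,s)\|_\infty$ proves (9).

For bounded data, $\|u(s)-\bar u\|_\infty\le2|u(s)|_\infty$. Apply (3) to $u(s)-\bar u$, and use (8), (9) and $\|K_r\|_{L^q\to L^\infty}\le1$. This gives

$$|u(t)|_\infty\le C'(1+t-s)e^{-\gamma(t-s)}|u(s)|_\infty.$$

Inserting this bound and (9) into (4), we obtain for every $p$

$$|\Phi(t,s)f|_p\le C''(1+t-s)^2e^{-\gamma(t-s)}\|f\|_p.$$

Subtracting constants from $f$ replaces $\|f\|_p$ by $|f|_p$. Hence $\rho_p\ge\gamma$.

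*The weight.* Let $\rho>0$. Then (8) holds for every $q$ and every $\gamma\in(0,\rho)$. Taking $q=1$ and $t=s$ shows that $u(s)\mapsto\bar u$ is a bounded linear functional on $L^1$, uniformly in $s$. It is positive and maps $1$ to $1$. It is therefore represented by a probability density $v_s$, bounded uniformly in $s$.

The limit of a solution does not depend on the time at which we restart it, so $\int v_tu(t)\,d\mu$ is constant. If $(\tilde v_t)$ is another such family, uniform convergence gives $\int\tilde v_su(s)\,d\mu=\bar u$ for all bounded data. So $\tilde v_s=v_s$. ∎

## 5. The lower bound in Theorem 2(a)

To obtain the leading constant we use the functional $\int\log u$, a device that goes back to Nash [12]. Fix $\varepsilon\in(0,1/2]$. For $f:\Omega\to(0,1)$ define

$$I_W(f)=\iint W(x,y)\Big(\frac{f(y)}{f(x)}+\frac{1-f(y)}{1-f(x)}\Big)\,d\mu(x)\,d\mu(y).$$

**Lemma 5.** *There is an absolute constant $C_0$ with the following property. Let $h\le h_0(\varepsilon)$ and $b=h^{(1+C_0\varepsilon)/\sqrt h}$. If $\mathfrak h(W)\ge h$ and $I_W(f)\le3$, then*

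$$\mu(f<b)\le h/2\quad\text{or}\quad\mu(1-f<b)\le h/2.$$

*Proof.* Let $s_-=\mu(f<1/2)$, $s_+=\mu(f>1/2)$ and $\alpha_\pm=h(s_\pm+\varepsilon)/(1+2\varepsilon)$. Then $\alpha_-+\alpha_+\le h$. So, after replacing $f$ by $1-f$ if necessary, every $E\subset\{f<1/2\}$ of positive measure has $\phi_W(E)\ge\alpha:=\alpha_-$. Note that

$$\alpha\ge\varepsilon h/2,\qquad s_-/\alpha\le(1+2\varepsilon)/h.\tag{10}$$

*Counting levels.* Let $a,\eta\in(0,1/2]$ and $\theta>0$. Put $E_j=\{f<a\eta^j\}$ and $m_j=\mu(E_j)$ for $j\ge0$. Let $n$ be the number of $j\ge1$ with $m_j>\theta$, so that $m_{n+1}\le\theta$. With $\beta=\sqrt{(1-\varepsilon)\alpha}$, we claim that

$$n\le\frac{2\sqrt{m_0}}\beta+\sqrt{\frac{m_0}\theta}+\frac{6\eta}{\varepsilon\alpha\theta}.\tag{11}$$

Let $J_j=W(E_j,E_{j-1}^c)$. A pair $(x,y)$ counted in $r\ge1$ of the $J_j$ satisfies $f(y)/f(x)\ge\eta^{-r}\ge r/\eta$. Hence $\sum_jJ_j\le3\eta$. So at most $6\eta/(\varepsilon\alpha\theta)$ indices have $J_j+J_{j+1}>\varepsilon\alpha\theta$.

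For each remaining $j\le n$, Lemma 3(ii) gives $m_{j-1}-m_{j+1}\ge2\beta\sqrt{m_j}$. Put $d_j=\sqrt{m_{j-1}}-\sqrt{m_{j+1}}$. Then $m_{j-1}-m_{j+1}\le d_j(d_j+2\sqrt{m_j})$, and so

$$d_j\Big(1+\frac{d_j}{2\sqrt\theta}\Big)\ge\beta.$$

Treating the cases $d_j\ge\beta$ and $d_j<\beta$ separately, we get $1/d_j\le1/\beta+1/(2\sqrt\theta)$. Since $\sum_jd_j\le2\sqrt{m_0}$, this proves (11).

*Two applications.* First take $(a,\eta,\theta)=(\frac12,h^{1/2+\varepsilon},\varepsilon^3)$. By (10) and (11), the corresponding number $n_1$ satisfies

$$n_1\le2\sqrt{\frac{1+2\varepsilon}{(1-\varepsilon)h}}+\varepsilon^{-3/2}+12\varepsilon^{-5}h^{-1/2+\varepsilon}.$$

With $a_1=\frac12h^{(1/2+\varepsilon)(n_1+1)}$ we have $\mu(f<a_1)\le\varepsilon^3$.

Next take $(a,\eta,\theta)=(a_1,h^2,h/2)$. Now $m_0\le\varepsilon^3$, so

$$n_2\le\frac{4\varepsilon}{\sqrt h}+\sqrt{\frac{2\varepsilon^3}h}+\frac{24}{\varepsilon^2}.$$

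With $a_2=a_1h^{2(n_2+1)}$ we have $\mu(f<a_2)\le h/2$. The two bounds give $a_2\ge h^{(1+C_0\varepsilon)/\sqrt h}$ for small $h$. ∎

Assume $(C_{h,0})$, and put $\kappa=bh/16$ and $L=\log(2/\kappa)$. Normalize a nonconstant bounded solution affinely so that $\operatorname{ess\,inf}u(s)=\kappa$ and $\operatorname{ess\,sup}u(s)=1-\kappa$. The function

$$H(t)=\int\log\big(u(t)(1-u(t))\big)\,d\mu$$

takes values in $[-L,0]$ for $t\ge s$. By (1),

$$H'(t)=I_{\sigma_t}(u(t))-2\sigma_t(\Omega,\Omega)\ge I_{\sigma_t}(u(t))-2.$$

So there is $t\in[s,s+L]$ with $I_{\sigma_t}(u(t))\le3$ and $\mathfrak h(\sigma_t)\ge h$.

Apply Lemma 5 at this time, and then (5) with $T=1$. Since $e^{-h/2}(1-e^{-h/2})\ge h/8$, either $u(t+1)\ge2\kappa$ or $1-u(t+1)\ge2\kappa$ on $\Omega$. Thus

$$\operatorname{osc}u(s+L+1)\le1-3\kappa\le(1-\kappa)\operatorname{osc}u(s).$$

It follows that $\rho\ge\kappa/(L+1)\ge h^{(1+(C_0+1)\varepsilon)/\sqrt h}$ for small $h$. As $\varepsilon$ is arbitrary, the lower bound in Theorem 2(a) follows. ∎

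## 6. Extremal kernels

### A fixed kernel

The construction is a weighted, two-sided variant of the digraphs with factorially small stationary probabilities studied in [10].

Let $h$ be small, $\delta=h/4$ and $k=\lceil h^{-1/4}\rceil\ge3$. Let $n$ be the largest integer with $(n+1)^2\delta\le1-2/k$, so that $n\sim2/\sqrt h$. Partition $(0,1)$ into blocks $B_i^+$ and $B_i^-$ of measure $p_i=i\delta$, for $k\le i\le n$, and a remaining block $Z$. Then

$$\mu(Z)\ge1-n(n+1)\delta\ge2/k+(n+1)\delta.$$

Put $B^\pm_{n+1}=Z$, $p_{n+1}=\mu(Z)$ and $P_i=p_k+\dots+p_i$. Define $W=1$ on $Z\times\Omega$, and on $B_i^\pm\times B_j^\pm$ (equal signs) for $k\le i\le n$ and $k\le j\le i+1$. Set $W=0$ elsewhere. The block graph is strongly connected, so $W$ is irreducible.

**Claim: $\mathfrak h(W)\ge h$.** For $i\le n$ we have $p_ip_{i+1}\ge2\delta P_i$. Let $U$ be a union of blocks other than $Z$. Considering the block of $U$ with the largest index on each side, we get

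$$W(U,U^c)\ge2\delta\mu(U).$$

For a measurable set $E$, let $a(B)=\mu(E\cap B)/\mu(B)$, and let $U_\lambda$ be the union of the blocks with $a(B)>\lambda$. Since $a(1-a')\ge(a-a')_+$ for $a,a'\in[0,1]$,

$$W(E\setminus Z,E^c)\ge\int_{a(Z)}^1W(U_\lambda,U_\lambda^c)\,d\lambda\ge2\delta\big(\mu(E)-a(Z)\big).$$

If $\mu(E^c)\ge k\delta$, then also $W(E\cap Z,E^c)=a(Z)\mu(Z)\mu(E^c)\ge2\delta a(Z)$, and so $\phi_W(E)\ge2\delta$. Hence $\phi_W(E)+\phi_W(F)\ge h$ for disjoint sets that both have measure at least $k\delta$.

If instead $\mu(E)<k\delta$, we use $W(x,\Omega)\ge(2k+1)\delta$ to get $\phi_W(E)\ge(k+1)\delta\ge h$. This proves the claim.

**A slow solution.** Consider functions equal to $\pm g_i$ on $B_i^\pm$ and to $g_{n+1}=0$ on $Z$. They form an invariant subspace on which

$$(Ag)_i=\sum_{j=k}^{i+1}p_j(g_j-g_i).$$

This matrix has nonnegative off-diagonal entries, so its exponential has nonnegative entries. Define

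$$Q_k=1,\qquad Q_{i+1}=Q_i\Big(1+\frac{P_i}{p_{i+1}}\Big),\qquad g_i-g_{i+1}=\frac{Q_i}{p_{i+1}}.$$

Then $g_i\ge Q_n$ for $i\le n$, and

$$(Ag)_i=\sum_{l=k}^{i-1}P_l(g_l-g_{l+1})-Q_i=(Q_i-1)-Q_i=-1\ge-\frac{g_i}{Q_n}.$$

Hence $(e^{tA}g)_i\ge e^{-t/Q_n}g_i$, and $\rho(W)\le1/Q_n$.

Finally, $Q_n=\prod_{i=k+1}^nP_i/p_i$. Each factor is at least $1$, and it is at least $i/4$ when $i\ge2k$. Therefore

$$\log Q_n\ge(1-o(1))\,n\log n=(1-o(1))\frac{\log(1/h)}{\sqrt h}.$$

This completes the proof of Theorem 2(a). ∎

### A periodic kernel

It is known that permuting the roles of agents can cause an exponential slowdown; see [11]. We need a version that satisfies $(C_{h,T})$.

Let $T>0$, $h\le1/24$ and $n=\lfloor1/(24h)\rfloor\ge1/(48h)$. Split $(0,1)$ into halves $\Omega^\pm$. Split each half into three equal groups $G_e^\pm$, indexed modulo $3$, and each group into $n$ equal blocks.

Divide time into *steps* of length $T/2$, and group the steps into *epochs* of $n$ steps. In epoch $e$, the blocks of $G_e^\pm$ serve in turn as *hubs* $H^\pm$, for one step each. Set $\sigma_t=1$ on the following sets, with equal signs, and $\sigma_t=0$ elsewhere:

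- $G_{e+2}^\pm\times G_{e+1}^\pm$, throughout epoch $e$;
- $\Omega^\pm\times H^\pm$, in the first half of each step;
- $H^\pm\times\Omega$, in the second half of each step.

**The cut condition.** Every window of length $T$ contains a full step. Let $W$ be the average of $\sigma$ over the window, and let $H^\pm$ be the hubs of that step. Integrate

$$1_E(x)1_{E^c}(y)\le1_E(x)1_{E^c}(z)+1_E(z)1_{E^c}(y)$$

over $x\in\Omega^\pm$, $z\in H^\pm$, $y\in\Omega$, and sum over the two signs. This gives

$$\frac{\mu(E)\mu(E^c)}{6n}\le4W(E,E^c).$$

Disjoint sets satisfy $\mu(E^c)+\mu(F^c)\ge1$. So $\mathfrak h(W)\ge1/(24n)\ge h$.

**A slow solution.** Start from $u=\pm1$ on $\Omega^\pm$. By symmetry the solution stays odd under the exchange of the two halves, so its mean is zero. A hub in its second half-step therefore obeys $\partial_tu=-u$. All other agents of $\Omega^+$ listen only to $\Omega^+$. Hence $u\ge0$ on $\Omega^+$ at all times.

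Suppose $u\ge b$ on $G_e^+\cup G_{e+1}^+$ at the start of epoch $e$. Consider the set formed by $G_{e+1}^+$ and those blocks of $G_e^+$ that have not yet begun their second half-step as hub. This set listens only to itself, so $u\ge b$ persists on it.

The group $G_{e+2}^+$ listens only to this set, at total rate at least $1/6$. So at the end of the epoch,

$$u\ge b(1-e^{-\ell})\quad\text{on }G_{e+1}^+\cup G_{e+2}^+,\qquad\ell=\frac{nT}{12}\ge\frac T{576h}.$$

An epoch has length $6\ell$. If $T/h\ge576$, induction over the epochs gives

$$\rho\le\frac{-\log(1-e^{-\ell})}{6\ell}\le e^{-\ell}\le e^{-T/(576h)}.$$

**Proof of Theorem 2(b).** The upper bound on $\log(1/\rho_*)$ is Theorem 1(a). For the lower bound, note that the fixed kernel satisfies $(C_{h,T})$ for every $T$. It suffices on its own when $T/h<576$. Otherwise take the slower of the two examples. ∎

## 7. Consequences

### The theorem of Boudin, Salvarani and Trélat

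Call a set $E$ *closed* if $W(E,E^c)=0$. Call $W$ *irreducible* if every closed set has measure $0$ or $1$.

Strong connectivity in [1] is phrased using essential supports, and it must be understood as irreducibility. Indeed, suppose $E$ and $E^c$ both meet every subinterval of $(0,1)$ in positive measure. Then the rows of $1_{E\times E}+1_{E^c\times E^c}$ have full topological essential support, yet $1_E$ is stationary.

**Proposition 6.** *Let $\mu$ be atomless and $S(x)=W(x,\Omega)$. Then $\mathfrak h(W)>0$ if and only if $\operatorname{ess\,inf}S>0$ and there are no two disjoint closed sets of positive measure.*

*Proof.* Two such closed sets give $\mathfrak h=0$. If $\{S<\varepsilon\}$ has positive measure, splitting it in two gives $\mathfrak h\le2\varepsilon$.

Conversely, let $S\ge\delta>0$, and suppose that $\phi_W(E_n)+\phi_W(F_n)\to0$ with $E_n\cap F_n=\emptyset$. Pass to a subsequence such that $1_{E_n}\rightharpoonup f$ and $1_{F_n}\rightharpoonup g$ in $L^2$. Then $f,g\ge0$ and $f+g\le1$. Since $\phi_W(E_n)\ge\delta-\mu(E_n)$, we have $\int f\,d\mu\ge\delta$.

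The operator with kernel $W$ is Hilbert–Schmidt, hence compact. Therefore

$$\iint W(x,y)f(x)(1-f(y))\,d\mu\,d\mu=\lim_nW(E_n,E_n^c)=0.$$

So $W$ vanishes on $\{f>0\}\times\{f<1\}$. It follows that $\{f=1\}$ is closed. It has positive measure because $S>0$ on $\{f>0\}$. The same holds for $\{g=1\}$, and the two sets are disjoint. ∎

Thus Theorem 1 applies under the hypotheses of [1]. For a fixed kernel, $v_t=v$ is independent of $t$, and conservation gives $Sv=K^*v$. This identity shows that $\{v>0\}$ is closed, so $v>0$ a.e. if $W$ is irreducible. We recover both main theorems of [1], now in every $L^p$ and with an explicit rate.

### The other earlier criteria

For disjoint sets $E,F$, and points $x\in E$ and $x'\in F$,

$$\int\min\{W(x,y),W(x',y)\}\,d\mu(y)\le W(x,E^c)+W(x',F^c).$$

Averaging over $x$ and $x'$ shows that $\mathfrak h(W)$ is at least the scrambling coefficient, which is the essential infimum of the left side.

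If $W$ is balanced with algebraic connectivity $\lambda_2$, testing its quadratic form on $1_E-\mu(E)$ gives $\phi_W(E)\ge\lambda_2\mu(E^c)$. Hence $\mathfrak h(W)\ge\lambda_2$.

So the scrambling, symmetric and balanced persistence conditions of [2, 3] all imply $(C_{h,T})$. In particular, exponential consensus under the conditions of [3] extends to the continuum, with a rate independent of the number of agents. Moreau's condition also implies some $(C_{h,T})$, because one of any two disjoint sets misses the root.

### State-dependent kernels

Let $\psi:[0,\infty)\to(0,\infty)$ be locally Lipschitz with $\psi(0)=1$. Consider bounded $\mathbb R^d$-valued solutions of

$$\partial_tu(x)=\int\sigma_t(x,y)\,\psi(|u(y)-u(x)|)\,(u(y)-u(x))\,d\mu(y).$$

The sharp rate for distance-dependent interactions is listed as an open issue in [1]. For positive $\psi$ it equals the linear rate.

**Corollary 7.** *Assume $(C_{h,T})$ and fix $R>0$. For every $0<\gamma<\rho(\sigma)$ there is a $C$ such that*

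$$\operatorname{diam}u(t)\le Ce^{-\gamma(t-s)}\operatorname{diam}u(s)\quad\text{whenever }t\ge s\text{ and }\operatorname{diam}u(s)\le R.$$

*No such estimate holds with $\gamma>\rho(\sigma)$.*

*Proof.* Here $\operatorname{diam}u=\sup_{|e|=1}\operatorname{osc}(e\cdot u)$. Each $e\cdot u$ solves (1) with the kernel $\tilde\sigma=\sigma\,\psi(|u(y)-u(x)|)$. So the diameter is nonincreasing, and $c_R\sigma\le\tilde\sigma\le C_R\sigma$ for positive constants $c_R,C_R$.

After rescaling time, Theorem 1(a) gives exponential decay at a rate that depends only on $h,T,\psi,R$. Hence $\epsilon(t)=\|\tilde\sigma_t-\sigma_t\|_\infty$ satisfies $\int_s^\infty\epsilon\le C'\operatorname{diam}u(s)$. Moreover,

$$e\cdot u(t)=\Phi(t,s)(e\cdot u(s))+\int_s^t\Phi(t,r)g_r\,dr,\qquad\|g_r\|_\infty\le\epsilon(r)\operatorname{diam}u(r).$$

Now (2) and Gronwall's lemma, applied to $e^{\gamma(t-s)}\operatorname{diam}u(t)$, give the estimate.

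For the converse, take $u(s)=\delta fe$ with $f\in L^\infty$. The integral term is $O(\delta^2)$. Dividing by $\delta$ and letting $\delta\to0$ transfers any such estimate to (1). ∎

### Unbounded kernels

The equivalence between $\rho>0$ and the cut condition extends to kernels with uniformly integrable rows, meaning that

$$\epsilon_R:=\sup_{t,x}\int(\sigma_t(x,y)-R)_+\,d\mu(y)\to0\quad\text{as }R\to\infty.$$

Indeed, replacing $\sigma$ by $\min(\sigma,R)$ lowers $\mathfrak h$ by at most $2\epsilon_R$. Let $\Phi^R$ be the propagator of the truncated kernel. The series in Section 2 converges on $L^\infty$ and gives $\Phi\ge\theta\Phi^R$ with $\theta=e^{-\epsilon_R(t-s)}$. Thus $\Phi=\theta\Phi^R+(1-\theta)\Psi$, where $\Psi$ is positive and preserves constants. A uniform contraction of oscillation on windows of fixed length therefore passes from $\Phi^R$ to $\Phi$. For large $R$ it also passes from $\Phi$ to $\Phi^R$. Now apply Theorem 1(a,b) to the truncated kernel.

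Bounded degrees alone are not enough. On $\mathbb Z$ with $\mu(j)=2^{-|j|}/3$, let each site $i$ listen to its neighbours $j$ with rate $W(i,j)\mu(j)$ equal to $2$ outward and $1$ inward. The innermost point of a set of positive integers, or of negative integers, carries at least half of that set's mass. So every set avoiding $0$ has $\phi_W\ge1/2$, and $\mathfrak h(W)\ge1/2$. Nevertheless $\operatorname{sgn}(j)(1-2^{-|j|})$ is a nonconstant bounded stationary solution.
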